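# Parallel teleportation-based filtering for gravitational-wave detectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum teleportation allows a gravitational-wave detector to serve as its own filter cavities. In the known protocols, emulating $N$ cavities multiplies the noise from finite squeezing and from injection and readout loss by $N+1$, which is 3 for a detuned interferometer. We show that this penalty can be reduced by combining the idler beams in parallel. For a detuned interferometer with a restoring optical spring, three beams give exact pre-filtering or post-filtering with a constant penalty below $1+\sqrt2$. For the low-frequency detector of the Einstein Telescope the penalty is 2.37, and no parallel network with any number of beams has a smaller worst-case penalty. For $N$ cavities with parameters in a fixed range, the penalty can be reduced to $O(\log N)$, and this order is optimal among all frequency-independent networks.

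## I. Introduction

Since the first observation of a black-hole merger [1], laser interferometers have become routine astronomical instruments. Planned facilities such as the Einstein Telescope (ET) [2] will be limited by quantum noise over much of their band. Squeezed light reduces this noise [3], provided that the anti-squeezed quadrature is kept out of the readout at every frequency.

Kimble et al. achieved this with detuned cavities placed before the interferometer (*pre-filtering*) or after it (*post-filtering*) [4]. Purdue and Chen gave a general rule for choosing the cavities [5]. For the detuned interferometer [6], Harms et al. solved the pre-filtering problem [7], and Buonanno and Chen the post-filtering problem [8]. Both solutions need two cavities, which in ET would be kilometers long.

Entanglement offers a way to avoid them. Ma et al. replaced one cavity by an idler beam reflected from the interferometer, at the price of doubled noise [9]. Brown et al. applied this to the optical resonance of a detuned detector [10]. Nishino et al. used teleportation to replace $N$ input cavities, with a penalty $N+1$ [11]. Nishino then extended the protocol to post-filtering, and found that threefold losses dominate its noise budget in the ET low-frequency detector (ETLF) [12]. Other recent proposals retain a physical filter cavity [13–15]. In a 2026 overview of the options for detuned detectors, teleportation is the only one that needs none [16].

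Here we obtain three results that go beyond Refs. [11,12].

1. For two rotations, the noise added by the idlers falls from 2 units to a constant below $\sqrt2$, equal to 1.366 for ETLF. The number of beams and the squeezing level are unchanged.
2. For ETLF, this constant is the exact minimax optimum among parallel networks with arbitrarily many idlers.
3. For $N$ rotations, the optimal worst-case penalty grows as $\log N$.

The construction uses continuous-variable Greenberger–Horne–Zeilinger (GHZ) observables [17] and is analogous to Foster's synthesis of a reactance [18]. Cancelling noise with an auxiliary oscillator, and reshaping that oscillator by fixed optics, are ideas from Refs. [19,20]. The third result adapts the triangular-truncation argument [21] and the dyadic partition of the fast multipole method [22].

Section II reviews the existing protocol, and Sec. III introduces parallel networks. Section IV derives their noise. Sections V and VI treat ETLF, and Sec. VII concludes. The remaining proofs are in the appendices.

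## II. Review of Teleportation-Based Filtering

A beam offset from the carrier by a radio frequency sees the interferometer as an empty cavity. Its bandwidth and detuning are selected through the offset and the macroscopic cavity lengths [9,11].

The protocols of Refs. [11,12] use one squeezed beam and one entangled pair. A Bell measurement and a homodyne measurement link the three beams into a chain, so that the two idler rotations add. We call this arrangement the *cascade*.

### Advantages

The arms supply the storage time, so no additional long cavity is needed. The effective filters can also be retuned without replacing mirrors. Parallel networks keep both properties.

### Drawbacks

Every idler in a cascade enters the final data with unit weight at every frequency. It therefore contributes its full noise even where its rotation angle is almost constant.

A parallel network lowers these weights, but it needs coherent mixing of beams at different optical frequencies. This can be done with frequency-domain beam splitters [23] or, at the source, with concurrent parametric processes [24]. We compare the schemes at equal loss per beam, and give the allowance for extra loss in Sec. V.

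## III. Parallel Teleportation-Based Filtering

### A. Quantum State Preparation

We use the two-photon formalism with unit vacuum spectrum. We write $x=\Omega^2$ and $\mathbf n(\psi)=(\cos\psi,\sin\psi)^T$.

In the single-mode approximation, an idler with half-bandwidth $\gamma$ and detuning $\delta$ acquires an overall phase and a rotation by

$$\theta_z(x)=\arg(x-z)+\text{const},\qquad z=(\delta+i\gamma)^2 . \tag{1}$$

This fixes our sign convention for $\delta$. Every nonreal $z$ describes such a cavity, and

$$\sin[\theta_z(x')-\theta_z(x)]=\frac{(x'-x)\,\mathrm{Im}\,z}{|x-z|\,|x'-z|}. \tag{2}$$

If $y(x)$ is a real Möbius map with positive determinant, then $\arg[y(x)-y(z)]$ equals $\theta_z(x)$ modulo $\pi$, up to a constant. We may therefore change the frequency variable in this way. Constant angles are absorbed in fixed phase shifts.

The carrier band obeys [6]

$$\hat{\mathbf V}=\frac{e^{2i\beta}}{M}\,\mathbb C\,\hat{\mathbf v}+\mathbf t\,\frac{h}{h_{\rm SQL}},\qquad \mathbf t=\frac{\sqrt{2\mathcal K}\,\tau e^{i\beta}}{M}\,\mathbf D, \tag{3}$$

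where

$$
\begin{aligned}
M&=1+\rho^2e^{4i\beta}-2\rho e^{2i\beta}\left(\cos2\phi+\tfrac{\mathcal K}{2}\sin2\phi\right),\\
C_{11}&=C_{22}=(1+\rho^2)\left(\cos2\phi+\tfrac{\mathcal K}{2}\sin2\phi\right)-2\rho\cos2\beta,\\
C_{12}&=-\tau^2(\sin2\phi+\mathcal K\sin^2\phi),\qquad C_{21}=\tau^2(\sin2\phi-\mathcal K\cos^2\phi),\\
D_1&=-(1+\rho e^{2i\beta})\sin\phi,\qquad D_2=(1-\rho e^{2i\beta})\cos\phi .
\end{aligned}
$$

Here $\rho$ and $\tau$ are the amplitude reflectivity and transmissivity of the signal extraction mirror, and $\gamma_0$ is the arm half-bandwidth. Also, $\beta=\arctan(\Omega/\gamma_0)$ and $\mathcal K=2(I_0/I_{\rm SQL})\gamma_0^4/[x(\gamma_0^2+x)]$. We take $0<\phi<\pi/2$, for which the optical spring is restoring.

Direct substitution gives

$$\det\mathbb C=|M|^2,\qquad \mathrm{adj}(\mathbb C)\,\mathbf D=M\,(-D_1^*,D_2^*)^T. \tag{4}$$

The required rotation and the ponderomotive gain are

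$$\theta=\arg(C_{11}+iC_{12}),\qquad g^2=\frac{C_{11}^2+C_{12}^2}{|M|^2}=1+\frac{\tau^4\mathcal K(\sin2\phi+\mathcal K\sin^2\phi)}{|M|^2}\ge1. \tag{5}$$

All squeezers have the same factor $r$. All beams have injection and readout efficiencies $\eta_{\rm in}$ and $\eta_{\rm out}$. After dividing the data by $\sqrt{\eta_{\rm in}\eta_{\rm out}}$, a normalized squeezed input quadrature has spectrum $\epsilon_{\rm in}$, and readout loss adds $\epsilon_{\rm out}$, where

$$\epsilon_{\rm in}=e^{-2r}+\frac{1-\eta_{\rm in}}{\eta_{\rm in}},\qquad \epsilon_{\rm out}=\frac{1-\eta_{\rm out}}{\eta_{\rm in}\eta_{\rm out}},\qquad \epsilon=\epsilon_{\rm in}+\epsilon_{\rm out}. \tag{6}$$

Our exact results refer to this model. Internal loss and phase noise are estimated in Sec. V B.

### B. Noise Filtering via a Parallel Network

Take finitely many idlers with rotations $\theta_j(x)$. They need not add up to $\theta$. Suppose instead that there are real weights $c_j(x)$ such that

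$$\sin[\theta(x')-\theta(x)]=\sum_j c_j(x)c_j(x')\sin[\theta_j(x')-\theta_j(x)] \tag{7}$$

for all $x,x'$ in the band. We define the *idler weight*

$$W(x)=\sum_j c_j(x)^2 . \tag{8}$$

Equation (7) says that the quadrature combinations with coefficient vectors

$$\mathbf u(x)=\big(\mathbf n(-\theta),\ c_1\mathbf n(\theta_1),\ c_2\mathbf n(\theta_2),\dots\big)$$

commute with one another, when $x$ is regarded as a label. Their span can therefore be extended to a maximal commuting set of quadratures.

An orthonormal basis of such a set is obtained from the amplitude quadratures of the beams by a unitary mixing matrix. Thus one frequency-independent network can measure all these combinations, or squeeze them all. The combination appropriate to each $\Omega$ is selected afterwards from the recorded data.

### C. Pre-Filtering

Reversing all angles preserves Eq. (7). We squeeze a maximal commuting set containing the vectors $(\mathbf n(\theta),c_j\mathbf n(-\theta_j))$, and detect quadrature 1 of each beam separately.

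Up to known phases, the carrier detector records $g\,\mathbf n(\theta)\cdot\hat{\mathbf v}$, and idler $j$ records its input quadrature along $\mathbf n(-\theta_j)$. Adding the idler data with gains $gc_j$ leaves a squeezed combination of squared norm $g^2(1+W)$. The readout noise is $(1+g^2W)\epsilon_{\rm out}$. Hence

$$S_h^{\rm pre}=S_0\left[\epsilon_{\rm out}+g^2(\epsilon_{\rm in}+W\epsilon)\right],\qquad S_0=\frac{\eta_{\rm in}h_{\rm SQL}^2}{|t_1|^2}. \tag{9}$$

### D. Post-Filtering

Now we squeeze quadrature 1 of each beam separately, measure the outputs jointly, and form the combination $\mathbf u(x)$.

Each idler is read along its squeezed quadrature and contributes $c_j^2\epsilon$. By Eq. (4), the carrier term $\mathbf n(-\theta)\cdot\hat{\mathbf V}$ contains the noise $\hat v_1/g$, up to a phase, and has signal response $|t_1|/g$. Hence

$$S_h^{\rm post}=S_0\left[\epsilon_{\rm in}+g^2(\epsilon_{\rm out}+W\epsilon)\right]. \tag{10}$$

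Conversely, suppose that a fixed joint measurement of separately squeezed beams cancels all anti-squeezing. Its coefficient on idler $j$ must be a multiple of $\mathbf n(\theta_j)$. Taking real parts keeps the combination measurable and does not increase $W$. Equation (7) then follows from commutativity.

In the cascade, the estimator that cancels the anti-squeezing gives each idler unit weight. Its noise is Eq. (9) or (10) with $W=N$. We call $1+W$ the *penalty*; for $N=2$ it is the factor 3 of Refs. [11,12]. Appendix C treats the further optimization of the cascade's filters at finite $r$.

## IV. Sensitivity analysis of the parallel approach

### A. Two rotations

The function $P(x)=x(\gamma_0^2+x)(C_{11}+iC_{12})$ is a quadratic polynomial. Thus $\theta=\theta_{z_1}+\theta_{z_2}$, where its roots $z_1,z_2$ are the two conventional filter cavities.

These roots lie in opposite half-planes. For real $x$, the condition $\mathrm{Im}\,P=0$ requires $\mathcal K=-2\cot\phi$, and hence $-\gamma_0^2<x<0$. At such a point

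$$C_{11}=-(1+\rho^2)-2\rho\,\frac{\gamma_0^2-x}{\gamma_0^2+x}<0,$$

so $P>0$. Therefore $P$ avoids $(-\infty,0]$ on the real axis. Its leading coefficient is nonreal, so $\arg P$ has no net change along that axis. Each root contributes $\pm\pi$ according to its half-plane, and we may take $\mathrm{Im}\,z_1>0>\mathrm{Im}\,z_2$.

A real Möbius map can place any two points of the upper half-plane on the imaginary axis. We choose $y(x)$ so that

$$y(z_1)=i\lambda,\qquad y(z_2)=-i/\lambda,\qquad \lambda>1 .$$

(If $z_1=z_2^*$, no rotation is needed.) With $\mu=\lambda-1/\lambda$, the target becomes

$$\theta=\arg F,\qquad F(y)=1+y^2-i\mu y. \tag{11}$$

For a parameter $\nu>0$, we tune two idlers, Alice and Bob, to

$$y(z_A)=i\nu,\qquad y(z_B)=-i/\nu . \tag{12}$$

After fixed phase shifts, their squeezed output quadratures are proportional to $y\hat A_1-\nu\hat A_2$ and $\hat B_1-\nu y\hat B_2$.

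We set $w=\mu/\nu$ and measure the commuting GHZ observables

$$\hat\alpha_1=\hat V_1+\sqrt w\,\hat A_1,\qquad \hat\alpha_2=\hat V_1+\sqrt w\,\hat B_1,\qquad \hat\alpha_3=\hat V_2-\frac{\hat A_2+\hat B_2}{\sqrt w}. \tag{13}$$

To do so, Alice and Bob are mixed on a balanced beam splitter, and quadrature 1 of the difference port is detected. The sum port is mixed with the carrier band in the power ratio $w:2$. The two outputs are detected in quadratures 1 and 2, respectively.

The data are combined as

$$
\begin{aligned}
y^2\hat\alpha_1+\hat\alpha_2+\mu y\,\hat\alpha_3={}&(1+y^2)\hat V_1+\mu y\hat V_2\\
&+\sqrt w\,y\,(y\hat A_1-\nu\hat A_2)+\sqrt w\,(\hat B_1-\nu y\hat B_2).
\end{aligned}\tag{14}
$$

The first line on the right is $|F|\,\mathbf n(-\theta)\cdot\hat{\mathbf V}$, which is exactly the post-filtered quadrature. The second line contains only squeezed quadratures. Dividing by $|F|$, we find

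$$W=\frac{\mu}{\nu}\,\frac{y^4+2\nu^2y^2+1}{y^4+(\lambda^2+\lambda^{-2})y^2+1}. \tag{15}$$

The choice $2\nu^2=\lambda^2+\lambda^{-2}$ makes $W$ independent of frequency. The ratio $|z_1-z_2^*|/|z_1-z_2|$ is Möbius invariant and equals $(\lambda-\lambda^{-1})/(\lambda+\lambda^{-1})$. We therefore obtain the main result,

$$\boxed{\,W=W_*=\frac{\mu}{\nu}=\frac{2\,|z_1-z_2^*|}{\sqrt{|z_1-z_2|^2+|z_1-z_2^*|^2}}<\sqrt2\,}. \tag{16}$$

The cascade has $W=2$, so Eqs. (9) and (10) are both lowered at every frequency.

This weight is optimal. Appendix A proves that every solution of Eq. (7) has $\max W\ge W_*$ if the band contains the four points $y=\pm\lambda,\pm1/\lambda$. The number of idlers and their parameters are arbitrary.

### B. Many rotations

Let $\theta=\sum_{k=1}^N\theta_{z_k}$, with arbitrary signs of detuning. For any $x_0>0$, put $y=x/(x+x_0)$ and

$$\Lambda=\max\Big\{2,\ \sup_{0\le y<1}\sum_k|d\theta_{z_k}/dy|\Big\}.$$

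Appendix B constructs a finite parallel network that realizes $\theta$ exactly, with

$$W\le5+\tfrac{15}{4}\log_2\Lambda \tag{17}$$

at all frequencies. If the $z_k$ lie in a fixed compact set off the real axis, then $\Lambda=O(N)$ and the penalty is $O(\log N)$.

For the converse we consider all *static networks*. In these, the squeezed quadratures and the measured quadratures form arbitrary frequency-independent commuting sets, and each idler passes through the interferometer at most once. This class includes cascades and parallel networks.

Appendix A shows that every static network realizing $\theta$ without anti-squeezing satisfies

$$W(x)W(x')\ge\sin^2[\theta(x')-\theta(x)]. \tag{18}$$

The doubled noise of Ref. [9] is thus unavoidable somewhere in the band whenever the rotation spans $\pi/2$. For $N$ identical cavities with $\gamma=\delta$, the same appendix gives

$$\max W\ge\tfrac14(\ln N-1). \tag{19}$$

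In this example $\Lambda=2N$ for $x_0=2\gamma^2$, so Eqs. (17) and (19) agree up to constants. The network behind Eq. (17) uses many narrow idlers, and is intended only to settle the scaling.

## V. Sensitivity in the Einstein Telescope

We take the ETLF filter parameters from Ref. [12] and express frequencies in Hz, with $f=\Omega/2\pi$. Then $z_1=363.58+166.87i$ and $z_2=55.37-24.99i$, which give

$$y=2.929\,\frac{f^2-53.81}{453.47-f^2},\qquad \lambda=5.438,\qquad \nu=3.847,\qquad W_*=1.366 .$$

**Table I.** Idler settings for ETLF.

| | Cascade [12] | Parallel network |
|---|---|---|
| First idler, $\gamma$ and $\delta$ | 4.27 Hz, 19.54 Hz | 5.27 Hz, 18.29 Hz |
| Second idler, $\gamma$ and $\delta$ | 1.64 Hz, −7.62 Hz | 2.24 Hz, −7.87 Hz |
| Idler weight $W$ | 2 | 1.366 |
| Penalty | 3 (4.8 dB) | 2.366 (3.7 dB) |

The new bandwidths lie within the available range, from $\gamma_0(1-\rho)/(1+\rho)=0.47$ Hz to $\gamma_0(1+\rho)/(1-\rho)=150$ Hz. We have not selected the corresponding radio-frequency offsets.

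The four points in the optimality proof are at 5.2, 8.8, 17.7 and 30.3 Hz. The design is therefore minimax optimal among parallel networks on any band containing 5–31 Hz.

One can also keep the idlers of Ref. [12] by setting $\nu=\lambda$. Equation (15) then gives $W\le1.87$ everywhere, with $W=0.97$ at 7.3 and 21.3 Hz.

### A. Lossless case

Without loss, Eq. (10) becomes

$$S_h^{\rm post}=S_0e^{-2r}(1+Wg^2).$$

The first term is the ideal post-filtered sensitivity [8]. The second is the noise that fills the optical-spring dip in Ref. [12], and the parallel network lowers it by 32%. Near 7.8 Hz, where $g^2\approx7.5$, the total spectrum falls by a factor of about 1.42.

### B. Lossy case

For 15 dB of squeezing, 4% injection loss and 3% readout loss [12], we have $\epsilon_{\rm in}=0.0733$, $\epsilon_{\rm out}=0.0322$ and $\epsilon=0.1055$. At equal $W$,

$$S_h^{\rm pre}-S_h^{\rm post}=S_0(g^2-1)(\epsilon_{\rm in}-\epsilon_{\rm out})\ge0,$$

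so it suffices to compare with cascaded post-filtering. The ratio of the spectra is

$$\frac{S_h^{\rm cascade}}{S_h^{\rm parallel}}=\frac{\epsilon_{\rm in}+g^2(\epsilon_{\rm out}+2\epsilon)}{\epsilon_{\rm in}+g^2(\epsilon_{\rm out}+W_*\epsilon)}. \tag{20}$$

It increases with $g$, and lies between 1.26 and 1.38 at every frequency.

Where $g\approx1$, the observed squeezing rises from 5.3 to 6.3 dB. The cascade would need about 20 dB of generated squeezing to match this. Equation (10) also shows that the advantage persists until the mixing optics add about 2.5% readout loss per beam. This is a demanding requirement for frequency-domain beam splitters.

We estimate the remaining imperfections only to leading order. The same carrier quadrature is read in both schemes, so only the idlers need to be compared.

*Internal loss.* The arm and extraction-cavity losses of Ref. [12] give an idler the loss rate $\gamma_\ell\approx0.054\ \text{Hz}+0.005\gamma$. Averaged over the two sidebands, the lost fraction is

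$$\ell_z=2\gamma_\ell\,\frac{x+|z|}{|\delta|}\left|\frac{d\theta_z}{dx}\right| .$$

Equation (14) implies $c_A^2|d\theta_{z_A}/dx|\le(\mu/\lambda)|d\theta_{z_1}/dx|$, and likewise for Bob and $z_2$. With Table I, the weighted internal loss is then at most 1.11 times that of the cascade. The latter is below 0.12, so the excess is below 0.014.

*Dephasing.* Unequal sideband losses leak a fraction of at most $(\gamma_\ell/\gamma)^2\approx8.4\times10^{-4}$ of the anti-squeezing [25]. Two phase jitters of 10 mrad add $2\times10^{-4}$. Multiplying by $W_*e^{2r}$ gives about 0.045.

The sum, 0.059, is below the saving $(2-W_*)\epsilon=0.067$, although no dephasing has been charged to the cascade. We therefore expect the advantage to survive, but to be smaller than Eq. (20) near 8 Hz.

## VI. Signal-to-noise ratio for compact binary coalescence

For an inspiral, $\mathrm{SNR}^2\propto\int\Omega^{-7/3}S_h^{-1}\,d\Omega$. Because Eq. (20) is bounded pointwise,

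$$1.26<\frac{\mathrm{SNR}^2_{\rm parallel}}{\mathrm{SNR}^2_{\rm cascade}}<1.38 \tag{21}$$

for any cutoff frequency, and indeed for any waveform. This corresponds to at least 1.4 times the Euclidean detection volume. These figures refer to the quantum noise of Eq. (10), and internal loss and classical noise will reduce them.

At finite squeezing, either scheme can gain a little by admitting some anti-squeezing. Appendix C grants this freedom to the cascade alone. Its spectrum still exceeds that of the parallel network by a factor of at least 1.13 at all frequencies up to 30 Hz.

## VII. Conclusion

The threefold penalty of teleportation-based filtering can be lowered without additional beams or squeezing. A GHZ measurement, or a GHZ source, realizes the rotation of a detuned interferometer with a penalty below $1+\sqrt2$. For ETLF the value is 2.366, which is optimal among parallel networks. For many rotations, the optimal penalty grows logarithmically.

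Two questions remain. For general static networks we have only placed the ETLF optimum between 2 and 2.366. A practical design will also need low-loss frequency mixing and a full numerical noise budget.

## Appendix A: Optimality of filtering

### 1. Two rotations

We use the variable $y$ of Sec. IV A and set $T=2\nu^2=\lambda^2+\lambda^{-2}$. For an idler with parameter $\zeta=y(z)$, define $\sigma=\mathrm{sgn}\,\mathrm{Im}\,\zeta$ and

$$q(y)=\frac{|y-\zeta|^2}{|\mathrm{Im}\,\zeta|}=q_2y^2+2q_1y+q_0,\qquad q_0q_2-q_1^2=1 .$$

Put $k=c|F|/\sqrt q$, absorbing in $c$ any signs from angles defined modulo $\pi$. Equations (2), (7) and (11) give, for $y\ne y'$,

$$\sum\sigma\,k(y)k(y')=\mu(yy'-1),\qquad W=\sum\frac{k^2q}{|F|^2}.$$

Unlabelled sums run over the idlers.

Take $(y_1,y_2,y_3,y_4)=(\lambda,-\lambda,-1/\lambda,1/\lambda)$, where $|F(y_i)|^2=4\nu^2y_i^2$. With $h_i=k(y_i)/\sqrt{|y_i|}$ and $Q_i=q(y_i)/|y_i|$, we have $4\nu^2W(y_i)=\sum h_i^2Q_i$ and

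$$\sum\sigma h_1h_2=\sum\sigma h_4h_3=-\mu\sqrt{T+2},\qquad \sum\sigma h_1h_3=\sum\sigma h_4h_2=-2\mu. \tag{A1}$$

Let $a=\sqrt{2(T+2)/T}$ and $b=(T-2)/\sqrt{2T}$. We claim that each idler satisfies

$$\big|a(h_1h_2+h_4h_3)+b(h_1h_3+h_4h_2)\big|\le\tfrac12\sum_{i=1}^4h_i^2Q_i. \tag{A2}$$

This follows if the matrix

$$G=\begin{pmatrix}a/\sqrt{Q_1Q_2}&b/\sqrt{Q_1Q_3}\\ b/\sqrt{Q_4Q_2}&a/\sqrt{Q_4Q_3}\end{pmatrix}$$

has norm at most 1. We insert $Q_{1,2}=q_2\lambda+q_0/\lambda\pm2q_1$ and $Q_{4,3}=q_2/\lambda+q_0\lambda\pm2q_1$, and use $q_0q_2-q_1^2=1$. The result is

$$
\begin{aligned}
&Q_1Q_2Q_3Q_4\det(1-G^TG)\\
&\quad=Q_1Q_2Q_3Q_4-a^2(Q_1Q_2+Q_3Q_4)-b^2(Q_1Q_3+Q_2Q_4)+(a^2-b^2)^2\\
&\quad=\Big(q_0^2+q_2^2-Tq_0q_2+\frac{T^2-4}{2T}\Big)^2+\frac{8(T-2)^2}{T}\,q_1^2\ \ge0 .
\end{aligned}
$$

Equation (2) implies $q(y)q(y')\ge(y-y')^2$, so $Q_1Q_3$ and $Q_2Q_4$ are at least $T+2$. Since $a^2,b^2\le T+2$, we have $|\det G|\le1$. The singular values of $G$ thus obey $(1-s_1^2)(1-s_2^2)\ge0$ and $s_1s_2\le1$. Both are therefore at most 1, which proves (A2).

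Finally, we sum (A2) over the idlers and use (A1), with $a\sqrt{T+2}+2b=4\nu$. This gives

$$8\mu\nu\le2\nu^2\sum_{i=1}^4W(y_i).$$

The mean of $W$ over the four points is at least $\mu/\nu=W_*$.

### 2. General static networks

We treat post-filtering; for pre-filtering, exchange input and output. Let the estimator have carrier coefficient $\mathbf n(-\theta)$ and idler coefficients $\mathbf u_j(\Omega)\in\mathbb C^2$. If it contains no anti-squeezed input, its noise is Eq. (10) with $W=\sum_j|\mathbf u_j|^2$.

Write $\omega(\mathbf u,\mathbf u')=u_1^*u_2'-u_2^*u_1'$, where primes denote a second frequency. The measured quadratures commute, so

$$\sin(\theta'-\theta)=\sum_j\omega(\mathbf u_j,\mathbf u_j'). \tag{A3}$$

The Cauchy–Schwarz inequality gives Eq. (18).

The squeezed quadratures also commute. At the input, the carrier coefficient always points along $\hat v_1$. The sum in (A3) therefore vanishes when the idler coefficients are propagated back to the input.

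In the sideband basis $(u_1\pm iu_2)/\sqrt2$, the form $\omega$ is diagonal with entries $\mp i$. Propagation multiplies each component $u_m$ by $e^{2i\chi_m}$, where $\chi_m=\arctan[(\Omega\pm\delta)/\gamma]$ up to a constant. For a nonresonant idler, $\chi_m$ is constant. Subtracting the input relation from (A3) gives

$$\sin(\theta'-\theta)=2\sum_m\sigma_m\,p_m^*p_m'\sin(\chi_m'-\chi_m), \tag{A4}$$

with $\sigma_m=\pm1$, $p_m=e^{i\chi_m}u_m$ and $\sum_m|p_m|^2=W$.

Each $\chi_m$ is nondecreasing and varies by less than $\pi$. Multiplying (A4) by $\mathrm{sgn}(\Omega'-\Omega)$ therefore replaces each sine on the right by its modulus.

For $N$ identical cavities with $\gamma=\delta$, the angle $\theta$ increases by $N\pi/2$. Choose $\Omega_1<\dots<\Omega_N$ with successive angles differing by $\pi/2$, and define

$$Y_{kl}=\frac{\sin[\pi(l-k)/2]}{l-k},\qquad Y_{kk}=0 .$$

This Toeplitz matrix has a square-wave symbol with values $\pm\pi/2$, so $\|Y\|\le\pi/2$.

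We multiply (A4) at $(\Omega_k,\Omega_l)$ by $\mathrm{sgn}(l-k)Y_{kl}$ and sum over $k,l$. The left side is

$$2\sum_{d\ \rm odd,\ d<N}\Big(\frac Nd-1\Big)\ge\int_1^N\Big(\frac Nt-1\Big)dt\ge N(\ln N-1).$$

On the right, we expand $|\sin\chi|$ in its Fourier series, whose coefficients have absolute sum $4/\pi$. Each Fourier term only changes the phases of the $p_m(\Omega_k)$. The right side is thus at most

$$2\cdot\frac4\pi\cdot\frac\pi2\sum_kW(\Omega_k)\le4N\max W .$$

This proves Eq. (19).

## Appendix B: A network with logarithmic penalty

Say that a kernel has *cost* at most $s$ if it equals $\langle\mathbf p(y),\mathbf q(y')\rangle$ for real Hilbert-space vectors with $|\mathbf p|^2,|\mathbf q|^2\le s$. Cost bounds multiply when kernels are multiplied, by taking tensor products. The kernel $\sin(\theta'-\theta)$ has cost at most 1.

Put $\Psi_k=\sum_{l<k}\theta_{z_l}-\sum_{l>k}\theta_{z_l}$. A telescoping sum gives

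$$\sin(\theta'-\theta)=\sum_k\sin(\theta_{z_k}'-\theta_{z_k})\cos(\Psi_k'-\Psi_k).$$

By Eq. (2), the $k$th sine divided by $y'-y$ is, up to sign, the geometric mean of $|d\theta_{z_k}/dy|$ at $y$ and $y'$. Hence $\sin(\theta'-\theta)/(y'-y)$ has cost at most $\Lambda$.

Let $L=\lceil\log_2\Lambda\rceil$. We partition $[0,1)^2$ into products $I\times J$ of dyadic intervals of equal length. On each block we choose an idler rotation $\vartheta=\arg(y-\zeta)$ and bound the cost of

$$m(y,y')=\frac{\sin(\theta'-\theta)}{\sin(\vartheta'-\vartheta)} .$$

*Far blocks.* At levels $2,\dots,L$, take the nonadjacent pairs whose parents are adjacent. Each interval has at most three such partners. Put $\zeta$ above the midpoint of the two centers, at a height equal to half their separation.

Seen from $\zeta$, the points $y,y'$ lie on opposite sides of the vertical, at angles $\pi/4+\psi$ and $\pi/4+\psi'$, with $|\tan\psi|,|\tan\psi'|\le1/3$. Therefore

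$$\frac{\pm1}{\sin(\vartheta'-\vartheta)}=\frac1{\cos(\psi+\psi')}=\sum_{n\ge0}\frac{\tan^n\psi}{\cos\psi}\,\frac{\tan^n\psi'}{\cos\psi'} .$$

This kernel has cost at most $\sup(1/\cos2\psi)\le5/4$, and so does $m$.

*Near blocks.* At level $L$, take the equal or adjacent pairs. Put $\zeta$ above the center of $I\cup J$, at height $|I\cup J|/2$. Then $|y-\zeta|^2/\mathrm{Im}\,\zeta\le|I\cup J|$, so by Eq. (2) the cost of $m$ is at most $\Lambda|I\cup J|$. For a fixed interval, these costs sum to at most $5\Lambda2^{-L}\le5$.

Each $m$ is a polynomial in $y,y'$ multiplied by functions of one variable, so it has finite rank. Project $\mathbf p$ onto the closed span of the $\mathbf q$'s, and then project $\mathbf q$ onto the span of the resulting $\mathbf p$'s. This makes the vectors finite dimensional without increasing their norms. Extend them by zero outside $I$ and $J$, respectively.

Summing over blocks and antisymmetrizing in $y,y'$, we obtain

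$$\sin(\theta'-\theta)=\sum_{\rm blocks}\tfrac14\big[\langle\mathbf p+\mathbf q,\mathbf p'+\mathbf q'\rangle-\langle\mathbf p-\mathbf q,\mathbf p'-\mathbf q'\rangle\big]\sin(\vartheta'-\vartheta).$$

This is Eq. (7). The components of $(\mathbf p+\mathbf q)/2$ are the weights of idlers with parameter $\zeta$. Those of $(\mathbf p-\mathbf q)/2$ belong to idlers with parameter $\zeta^*$. Discontinuous weights are allowed, since they are applied to recorded data. Finally,

$$W=\tfrac12\sum_{\rm blocks}\big(|\mathbf p|^2+|\mathbf q|^2\big)\le\tfrac{15}4(L-1)+5,$$

which proves Eq. (17).

## Appendix C: Optimal filters for the cascade

Reference [12] uses filters that minimize the noise, and notes that they do not maximize the signal-to-noise ratio. Here we find that maximum.

Let $E=e^{2r}+(1-\eta_{\rm in})/\eta_{\rm in}$ and $\bar E=E+\epsilon_{\rm out}$. In cascaded post-filtering, Bob's record contains no signal. Conditioning on it leaves Alice with variance $V_\parallel=2\epsilon\bar E/(\epsilon+\bar E)$ in the quadrature added to $\mathbf n(-\theta)\cdot\hat{\mathbf V}$. Her other quadrature has variance $V_\perp=(\epsilon+\bar E)/2$.

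In this output basis, the carrier response (up to a phase) and the conditional Bell covariance are

$$H=\begin{pmatrix}1/g&0\\ \kappa&g\end{pmatrix},\qquad \Sigma=H\,\mathrm{diag}(\epsilon_{\rm in},E)\,H^T+\mathrm{diag}(\epsilon_{\rm out}+V_\parallel,\ \epsilon_{\rm out}+V_\perp),$$

with $\kappa$ real. The signal is $H\mathbf s$, where $|s_i|=|t_i|$ by Eq. (4). The best linear filter attains $(H\mathbf s)^\dagger\Sigma^{-1}H\mathbf s$, which gives

$$\frac{\eta_{\rm in}h_{\rm SQL}^2}{S_h}=\frac{|s_1|^2}{R}+\frac{|gs_2+\kappa(1-\epsilon_{\rm in}/R)s_1|^2}{R'}, \tag{C1}$$

$$R=\epsilon_{\rm in}+g^2(\epsilon_{\rm out}+V_\parallel),\qquad R'=g^2E+\epsilon_{\rm out}+V_\perp+\kappa^2\epsilon_{\rm in}(1-\epsilon_{\rm in}/R).$$

For the losses of Sec. V B, $V_\parallel>0.996\,(2\epsilon)$ and $R/R'<0.0077$. Also $g^2+\kappa^2\le\mathrm{tr}\,H^TH=2+\tau^4\mathcal K^2/|M|^2$. By the Cauchy–Schwarz inequality, the ratio of the second term in (C1) to the first is at most

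$$0.0077\,\Big(2+\frac{\tau^4\mathcal K^2}{|M|^2}\Big)\Big(1+\Big|\frac{D_2}{D_1}\Big|^2\Big). \tag{C2}$$

The ETLF parameters of Ref. [12] correspond to $\gamma_0/2\pi=8.35$ Hz, $\rho^2=0.8$, $I_0/I_{\rm SQL}=1.92$ and $\phi=(\pi-0.75)/2$. They give

$$\frac{\tau^2\mathcal K}{|M|}\approx\frac{7.6\times10^3}{|f^4-441f^2+2.31\times10^4+6.8\,if^3|},\qquad \Big|\frac{D_2}{D_1}\Big|^2\le\frac{f^2+0.3}{440}.$$

The denominator exceeds $2.5\times10^3$, through its real part for $f^2\le53$ and its imaginary part otherwise. Thus $\tau^2\mathcal K/|M|$ is below 3.1 everywhere, and below 1.2 above 10 Hz. It follows that (C2) is below 0.11 for $f\le30$ Hz.

Optimal filtering therefore leaves the cascade with at least $0.996/1.11$ of the noise in Eq. (10). Multiplying by $3/(1+W_*)=1.268$ gives the factor 1.13 quoted in Sec. VI.

For cascaded pre-filtering, only one record contains the signal, so the Wiener filter is optimal. It subtracts $4\epsilon^2/[(\epsilon_{\rm in}+E)/2+\epsilon+\epsilon_{\rm out}]$ from the term $\epsilon_{\rm in}+2\epsilon$ in Eq. (9). This is a change of about 1%, so the same conclusion holds.
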